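# A short proof of the covering formula for twisted Alexander polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubois and Yamaguchi proved that the sign-refined twisted Alexander polynomial of a finite abelian cover is a product over the characters of the deck group. We prove their theorem, including acyclicity and the exact sign, directly from the definition of torsion. We lift to the cover the auxiliary vectors that compute the torsion of the base. Each determinant in the definition then factors over the characters separately. The only outside fact used is that the character table of a finite abelian group is invertible.

## 1. Previous results and what is new

The Alexander polynomial of the $d$-fold cyclic cover of a knot exterior is classically $\prod_{\zeta^d=1}\Delta_K(\zeta t)$, up to units. Turaev treated this formula and its extension to links by Reidemeister torsion [T1, Theorems 1.9.2 and 1.9.3]. Dubois and Yamaguchi [DY, Theorem 1], following a method of Porti [P], proved the twisted, multivariable, sign-refined version for finite abelian covers. It is restated in Section 2.

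The simplest previous proof that I know is the standard form of their argument. It has four steps.

1. Identify the chain complex of the cover with a complex of the base whose coefficients are tensored with $\mathbb C[G]$, where $G$ is the deck group, and keep track of bases. This is Shapiro's lemma; see [HKL, §3], [FV, §3] and [FN, §2].
2. Split $\mathbb C[G]$ into characters, and hence split the complex into a direct sum.
3. Show that the resulting changes of basis cancel between degrees, because the Euler characteristic vanishes.
4. Apply multiplicativity of torsion under direct sums. In general this holds only up to a sign, which must be determined.

Arguments of this type for cyclic covers appear in [HKL, Corollary 4.2] and [DFJ, §3]. A second viewpoint expresses the torsion of the cover as a field norm, as Hutchings does for abelian torsion and cyclic covers [H, §3.4]. A recent treatment of an untwisted double cover, up to units, is [C, Proposition 6.1].

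**What is new.** The theorem is that of Dubois and Yamaguchi. The contribution here is a proof that replaces all four steps by one matrix identity, $BW_\xi=W_\xi A_\xi$. It uses no induced module, no isomorphism or splitting of complexes, no cancellation between degrees, no multiplicativity theorem and no Galois theory. No permutation sign has to be computed. The proof also gives a finer statement: the product formula holds in each degree, before the alternating product is taken. This is equation (4) below.

The ingredients are classical. Using characters as eigenvectors is the usual way to factor circulant determinants and Dedekind's abelian group determinant. Translating a basis by coset representatives is familiar from restriction of scalars. Choosing the auxiliary vectors among the basis vectors is Turaev's device [T2, §2]. I have not found this direct derivation of the theorem in the literature.

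## 2. Definitions and statement

Let $M$ be a connected finite CW complex. This includes the case of [DY], a compact connected 3-manifold with empty or toroidal boundary. Put $\Gamma=\pi_1(M)$ and $F=\mathbb C(t)=\mathbb C(t_1,\dots,t_n)$, and regard $\mathbb Z^n$ as the group of monomials in $F$. Fix:

- a surjective homomorphism $\varphi:\Gamma\to\mathbb Z^n$;
- a representation $\rho:\Gamma\to \mathrm{SL}(V)$, where $V$ is a complex vector space with basis $v_1,\dots,v_m$;
- a surjective homomorphism $\pi=\bar\pi\circ\varphi:\Gamma\to G$ onto an abelian group of finite order $d$.

Let $\hat M\to M$ be the cover with fundamental group $\ker\pi$, and let $\hat\varphi,\hat\rho$ be the restrictions of $\varphi,\rho$ to this subgroup. For $\xi\in\hat G=\operatorname{Hom}(G,\mathbb C^\times)$, write $\xi(\gamma)$ for $\xi(\pi(\gamma))$, and put
$$\xi t=\big(\xi(\bar\pi t_1)\,t_1,\ \dots,\ \xi(\bar\pi t_n)\,t_n\big).$$
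The substitution $t\mapsto \xi t$ is an automorphism of $F$ that sends $\varphi(\gamma)$ to $\xi(\gamma)\varphi(\gamma)$.

Choose $\gamma_1,\dots,\gamma_d\in\Gamma$ representing the elements of $G$. The group $G$ has exactly $d$ characters, and they are orthogonal [S, §§2.3 and 3.1]. Thus the character table $(\xi(\gamma_a))_{a,\xi}$ is an invertible $d\times d$ matrix.

### The complexes

Let $\tilde M$ be the common universal cover of $M$ and $\hat M$, and put $E_*=V\otimes_{\mathbb Z}C_*(\tilde M;\mathbb Z)$. The action
$$\gamma(v\otimes s)=\rho(\gamma)v\otimes\gamma s$$
of $\Gamma$ commutes with $\partial$. Let $C^\xi$ be the complex of $F$-vector spaces obtained from $F\otimes_{\mathbb C}E_*$ by imposing the relations
$$\gamma x=\xi(\gamma)\varphi(\gamma)\,x\qquad(\gamma\in\Gamma,\ x\in E_*).\tag{1}$$
Write $C$ for $C^\xi$ when $\xi$ is trivial. Let $\hat C$ be obtained by imposing (1) only for $\gamma\in\ker\pi$. These relations do not depend on $\xi$, so *every linear relation that holds in $\hat C$ holds in each $C^\xi$*.

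These are the usual twisted complexes. Indeed, the defining relation in [DY] is $v\otimes\gamma s=\varphi(\gamma)\rho(\gamma)^{-1}v\otimes s$, and replacing $v$ by $\rho(\gamma)v$ turns it into $\gamma x=\varphi(\gamma)x$. Hence
$$C=C_*(M;V_\rho(t)),\qquad \hat C=C_*(\hat M;V_{\hat\rho}(t)),$$
and $C^\xi$ is the complex of $M$ twisted by $(\varphi\otimes\rho)\otimes\xi$. We use the same symbol for an element of $E_*$ and its images in these complexes.

### The geometric bases

Order and orient the $i$-cells of $M$, and choose lifts $e_1,e_2,\dots$ to $\tilde M$. The sequence
$$c_i=(v_k\otimes e_j),$$
ordered lexicographically by $(j,k)$, is the geometric basis of every $C_i^\xi$.

The $i$-cells of $\hat M$ are the images of the cells $\gamma_ae_j$. Give them the lifted orientations and order them lexicographically by $(j,a)$. The geometric basis of $\hat C_i$ is $(v_k\otimes\gamma_ae_j)$, ordered by $(j,a,k)$.

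### Torsion

We treat sequences of vectors as columns. If $c$ is a basis and $z=Ac$ for a square matrix $A$, write $[z/c]=\det A$. A subscript indicates the complex in which this is computed.

A finite complex $K$ of vector spaces with bases $c_i$ is acyclic if and only if there are sequences $b_i$ in $K_i$ such that every concatenation $(\partial b_{i+1},b_i)$ is a basis of $K_i$. If $K$ is acyclic, take any $b_i$ for which $\partial b_i$ is a basis of $\partial K_i$. Conversely, given such bases, $\partial$ kills $\partial b_{i+1}$ and sends $b_i$ to an independent sequence, so its kernel in $K_i$ is spanned by $\partial b_{i+1}$.

The torsion is defined, using any such $b_i$, by
$$\tau(K)=\prod_i\big[(\partial b_{i+1},b_i)/c_i\big]^{(-1)^{i+1}}.\tag{2}$$

Give $M$ and $\hat M$ arbitrary homology orientations. Let $\tau_0(M),\tau_0(\hat M)\in\{\pm1\}$ be the signs of Turaev's sign-determined torsions of their real cellular complexes, with the cells ordered and oriented as above. We need nothing about these numbers except that they are signs. The polynomial torsions, or twisted Alexander polynomials, are
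$$\Delta_M^{\varphi\otimes\rho}=\tau_0(M)^m\tau(C),\qquad
\Delta_M^{(\varphi\otimes\rho)\otimes\xi}=\tau_0(M)^m\tau(C^\xi),\qquad
\Delta_{\hat M}^{\hat\varphi\otimes\hat\rho}=\tau_0(\hat M)^m\tau(\hat C).$$

**Theorem (Dubois–Yamaguchi).** *If $C$ is acyclic, then so are $\hat C$ and every $C^\xi$, and*
$$\Delta_{\hat M}^{\hat\varphi\otimes\hat\rho}(t)
=\epsilon\prod_{\xi\in\hat G}\Delta_M^{(\varphi\otimes\rho)\otimes\xi}(t)
=\epsilon\prod_{\xi\in\hat G}\Delta_M^{\varphi\otimes\rho}(\xi t),
\qquad \epsilon=\tau_0(\hat M)^m\,\tau_0(M)^{m|G|}.$$

With the lifts chosen above, these are exact equalities in $F$. Other lifts introduce only the usual monomial ambiguity.

## 3. The proof

A *list* is a finite sequence in some $E_i$ whose length is a multiple of $m$. To *lift* a list $z$, cut it into consecutive blocks of length $m$ and replace each block $x$ by the $d$ blocks $\gamma_1x,\dots,\gamma_dx$. Call the result $\hat z$. Lifting commutes with $\partial$ and with concatenation of lists.

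The list $\hat c_i=(\rho(\gamma_a)v_k\otimes\gamma_ae_j)$ differs from the geometric basis of $\hat C_i$ by a block diagonal matrix whose blocks have determinant $\det\rho(\gamma_a)=1$. We may therefore use $\hat c_i$ as the basis of $\hat C_i$ in (2).

**Lemma.** *If $z$ is a list in $E_i$ with the same length $N$ as $c=c_i$, then*
$$[\hat z/\hat c]_{\hat C}=\prod_{\xi\in\hat G}[z/c]_{C^\xi}.$$

*Proof.* Write $\hat z=B\hat c$ in $\hat C$ and $z=A_\xi c$ in $C^\xi$. In a lifted list, let $(l,a)$ label the translate by $\gamma_a$ of the $l$-th original entry. Let $W_\xi$ be the $Nd\times N$ matrix whose row $(l,a)$ has $\xi(\gamma_a)\varphi(\gamma_a)$ in column $l$ and zeros elsewhere.

By (1), we have $\hat z=W_\xi z$ and $\hat c=W_\xi c$ in $C^\xi$. The relation $\hat z=B\hat c$ also holds in $C^\xi$, where it reads $W_\xi A_\xi c=BW_\xi c$. Hence
$$BW_\xi=W_\xi A_\xi.\tag{3}$$

Place the $d$ matrices $W_\xi$ side by side to form a square matrix $W$. Then $BW=W\operatorname{diag}(A_\xi)_\xi$. Up to the order of its rows and columns, $W$ is block diagonal, and each block is the character table with row $a$ multiplied by $\varphi(\gamma_a)\ne0$. So $W$ is invertible, and $\det B=\prod_\xi\det A_\xi$. ∎

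*Proof of the theorem.* Choose a subsequence $b_i$ of $c_i$ such that $\partial b_i$ is a basis of $\partial C_i$, and put $z_i=(\partial b_{i+1},b_i)$, computed in $E_i$. Since $C$ is acyclic,
$$D_i(t):=[z_i/c_i]_C\neq0.$$
The lengths satisfy $|b_0|=0$ and $|b_{i+1}|+|b_i|=|c_i|$. They are therefore multiples of $m$, so each $b_i$ is a list.

Every element of $E_i$ is a $\mathbb C$-linear combination of $\Gamma$-translates of entries of $c_i$. By (1), its coordinates in $C^\xi$ are obtained from its coordinates in $C$ by the substitution $t\mapsto\xi t$. Thus
$$[z_i/c_i]_{C^\xi}=D_i(\xi t)\ne0.$$
It follows that $C^\xi$ is acyclic, with torsion $\tau(C)(\xi t)$.

Since $\hat z_i=(\partial\hat b_{i+1},\hat b_i)$, the lemma gives
$$\big[(\partial\hat b_{i+1},\hat b_i)/\hat c_i\big]_{\hat C}=\prod_{\xi\in\hat G}D_i(\xi t)\neq0\qquad\text{for every } i.\tag{4}$$
So every $(\partial\hat b_{i+1},\hat b_i)$ is a basis, and $\hat C$ is acyclic. Taking the alternating product of (4) gives
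$$\tau(\hat C)=\prod_{\xi\in\hat G}\tau(C^\xi).$$
Multiply by $\tau_0(\hat M)^m$ and substitute $\tau(C^\xi)=\tau_0(M)^m\Delta_M^{(\varphi\otimes\rho)\otimes\xi}$ in each of the $|G|$ factors. This is the stated formula. ∎

## 4. An example and a remark on the sign

**Example.** Let $M$ be a circle with one vertex and one edge, and let $\gamma$ generate $\Gamma$, with $\varphi(\gamma)=t$. Take $m=1$ and the double cover, with $\gamma_1=1$ and $\gamma_2=\gamma$. If $p$ is the lifted vertex, then $c_0=(p)$ and $z_0=(\gamma p-p)$. Identity (3) becomes
$$\begin{pmatrix}-1&1\\ t^2&-1\end{pmatrix}\begin{pmatrix}1\\ \pm t\end{pmatrix}=\begin{pmatrix}1\\ \pm t\end{pmatrix}(\pm t-1),$$
and (4) becomes $1-t^2=(t-1)(-t-1)$.

**The sign.** For odd $m$, the expression for $\epsilon$ presupposes an ordering of the cells of $\hat M$. Exchanging two cells of the same dimension reverses $\tau_0(\hat M)$ but changes none of the sign-refined torsions. Our order (cell, sheet, vector) is the order in which the indices of the geometric basis are listed in [DY].

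The order also matters in step 4 of the standard proof. An acyclic complex $F\to F^2\to F$ of torsion $1$ has a direct sum with itself of torsion $-1$ when the bases are concatenated. No such sign arises in Section 3, because the auxiliary vectors and the reference bases are lifted by the same rule.
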